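\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ch}{X/\!/^{ch}G}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Chow Quotients and Sections of the Moment Map}
\author{Claude}
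\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let a compact connected Lie group $K$ act on a compact connected K\"ahler manifold $X$ by holomorphic isometries, with a moment map $\Phi$. By the convexity theorem, $\Phi$ induces a map
$$\phi: X/K\longrightarrow \Delta$$
onto a convex polytope, whose fibers are the symplectic quotients $X_\lambda$. These change their topology when $\lambda$ crosses a wall, and none of them is preferred. For a torus acting on a projective variety there is one canonical space above them all, the Chow quotient of \cite{KSZ} and \cite{Ka}. It is defined as a closure in a Chow variety, with no reference to $\phi$.

Hu \cite{Hu} set out to understand this space by differential geometry. Under a hypothesis on multiplicities, he proposed two models for it, one made of stable $K$-orbits and one made of stable action-manifolds. He asked for a description of the Chow quotient as a genuine symplectic reduction, suggested a criterion for its smoothness, and left non-abelian groups for later.

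In this paper we show that the Chow quotient is a space of {\it sections} of $\phi$, and that such a space exists for every $K$.

\begin{main}
There are a constant $c$ and a compact set $\fC$ of continuous sections $\sigma:\Delta\to X/K$ of $\phi$ with the following properties.
\begin{enumerate}
\item $d(\sigma(\lambda),\sigma(\mu))\le c\,|\lambda-\mu|^{1/2}$ for all $\sigma\in\fC$ and $\lambda,\mu\in\Delta$.
\item Every point of $X/K$ lies on some $\sigma\in\fC$. Thus $X/K$ is a topological quotient of $\fC\times\Delta$.
\item If $K$ is a torus acting effectively, then $\fC$ is homeomorphic to the Chow quotient of $X$ by $G=K^{\C}$, and the sections lift to $X$.
\end{enumerate}
\end{main}

This is proved in Theorems \ref{chow} and \ref{general}. The exponent $1/2$ is optimal. Neither projectivity nor a hypothesis on multiplicities is needed.

A small example, the one used in \cite{Hu}, shows what happens. Let $\C^*$ act on $\PP^2$ by $t\cdot[x:y:z]=[tx:t^{-1}y:z]$, so that
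$$\Phi=\frac{|x|^2-|y|^2}{|x|^2+|y|^2+|z|^2},\qquad \Delta=[-1,1].$$
The closure of the $\R_{>0}$-orbit of $[a:1:1]$, $a\neq0$, is an arc in the conic $xy=az^2$. It is the image of a section of $\Phi$. Put $a=\rho e^{i\vartheta}$ and let $\rho\to0$. The arc passes closer and closer to the fixed point $[0:0:1]$, and the derivative of the section at the level $r=0$ blows up. However, for small $r$ the derivative is at most a constant times $|r|^{-1/2}$, whatever $a$ is. This bound is integrable, so the sections are equicontinuous. They converge to the broken arc through
\begin{equation}\label{broken}
[0:1:1],\qquad [0:0:1],\qquad [e^{i\vartheta}:0:1].
\end{equation}
Rotating this arc by $S^1$, we recover the degenerate conic $xy=0$.

In general the bound reads
\begin{equation}\label{guill}
|d\sigma|^2\le c\sum_{\ell}\frac{d\ell^{\,2}}{|\ell|},
\end{equation}
where $\ell$ runs over the equations of finitely many walls (Theorem \ref{estimate}). For a toric manifold, the sum over the facets is the shape of Guillemin's formula for the metric \cite{Gu}. The point of \eqref{guill} is that one constant serves for all orbits at once, and that it survives reduction by a non-abelian group. Compactness then comes from the Arzel\`a--Ascoli theorem.

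We draw three consequences for the questions of \cite{Hu}.

First, the multiplicity of an orbit in a Chow fiber is the order of its stabilizer, so the hypothesis of \cite{Hu} always holds (Theorem \ref{chow}).

Second, for projective $X$ the Chow quotient is the symplectic reduction of an explicit subvariety of $X^m$ by $K^m$, and the level of this reduction is the list of Hu's momentum charges (Theorem \ref{reduction}). With this we give a counterexample to the proposed smoothness criterion (Example \ref{node}).

Third, the moduli space of stable action-manifolds is in general {\it not} the Chow quotient, contrary to \cite[Theorem 5.11]{Hu}. The angle $\vartheta$ in \eqref{broken} cannot be removed by $S^1$, so in the example this moduli space is a closed disk, while the Chow quotient is a sphere. Theorem \ref{action} says exactly where the two spaces differ.

The estimate also has consequences away from Chow quotients. On every compact Hamiltonian manifold, K\"ahler or not, the fibers of $\phi$ vary H\"older continuously with exponent $1/2$ (Theorem \ref{open}). And every solution of Horn's problem belongs to a family of solutions that is H\"older continuous in the three spectra, up to conjugation (Corollary \ref{horn}).

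Let us indicate what comes from earlier work. That one orbit closure of a torus lies homeomorphically over its polytope, modulo $K$, is due to Atiyah \cite{At}. For projective varieties, the subdivisions defined by Chow fibers appear in \cite{BS} and \cite{Ka}, and the comparison of Chow and limit quotients in \cite{KSZ}, \cite{Hu} and \cite{BHK}. Goresky and MacPherson \cite{GM} rebuilt the orbit space of a torus from its quotients, and Buchstaber and Terzi\'c \cite{BT} related this to the Chow quotient for Grassmannians of $2$-planes. So, for tori and projective $X$, the qualitative part of the Main Theorem is close to what was known. What we believe to be new is the uniform estimate, and the theorem for general $K$.

The linear algebra in Lemma \ref{abelian} is akin to the boundedness of weighted projections \cite{St}. Square-root estimates occur in Neeman's work \cite{Ne} on the gradient flow of $|\Phi|^2$ and, for the Grassmannian, in the Paulsen problem \cite{HM}. The use of Borel orbits and of the cone of extreme weight vectors follows \cite{Br}, \cite{GS} and \cite{GJS}.

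Two things are not claimed. For non-abelian $K$, the space $\fC$ is built from the orbits of a Borel subgroup, and it is not Kapranov's quotient by $G$. And we do not decide whether the smooth quotients of $X$ have a common iterated blowup along smooth centers. That question belongs to the strong factorization problem, recently solved in dimension three \cite{TZ}.

\section{Moment Map, Orbits and Quotients}

\subsection{Conventions}
Let a compact connected group $L$ act on a symplectic manifold $(Y,\omega)$ with an equivariant moment map $\Phi:Y\to\fl^*$. We always fix an invariant compatible almost complex structure $J$ and use its metric. For $\theta\in\fl$, let $\theta_Y$ be the induced vector field and put $\Phi^\theta=\langle\Phi,\theta\rangle$. The gradient $\nabla\Phi^\theta$ is $J\theta_Y$ up to a fixed sign, so
\begin{equation}\label{gram}
d\Phi^{\theta'}(\nabla\Phi^\theta)=\langle\theta_Y,\theta'_Y\rangle .
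\end{equation}
A point is {\it regular} if its stabilizer is finite, that is, if the form \eqref{gram} is positive definite there. A path is {\it horizontal} if its velocity at each time is $\nabla\Phi^\theta$ for some $\theta$.

When $J$ is integrable and the action extends to $L^\C$, we write $e^\theta\in\exp(i\fl)$ for the element that acts as the time one flow of $\nabla\Phi^\theta$. The extension exists if $Y$ is compact K\"ahler. The letter $c$ denotes positive constants, which may change from line to line.

\subsection{Symplectic reduction}
We use the following theorem of Kirwan \cite[\S\S4, 7]{Ki}.

\begin{thm}\label{kirwan}
Let $Y$ be compact, connected and K\"ahler. Suppose that $\Phi^{-1}(0)$ is nonempty and consists of regular points. Then $L^\C\cdot\Phi^{-1}(0)$ is open and dense in $Y$. Its quotient by $L^\C$ is $\Phi^{-1}(0)/L$, and the reduced form makes this a K\"ahler orbifold.
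\end{thm}

\subsection{Orbits of a torus}\label{torus}
Here and in \S\S\ref{analytic}--\ref{topological}, $K$ is an $n$-dimensional torus acting effectively on the compact connected K\"ahler manifold $X$. We write
$$G=K\times A,\qquad A=\{e^\xi:\xi\in\fk\},\qquad \Delta=\Phi(X),\qquad X_r=\Phi^{-1}(r)/K.$$

\begin{thm}[Atiyah \cite{At}]\label{atiyah}
For every $x\in X$, the set $P_x=\Phi(\overline{Gx})$ is a polytope with vertices in the finite set $\Phi(X^K)$. The map $\overline{Gx}/K\to P_x$ is a homeomorphism, under which the $G$-orbits correspond to the open faces.
\end{thm}

Let $x$ be regular. By \eqref{gram}, the map $\xi\mapsto\Phi(e^\xi x)$ has a positive definite derivative. Hence it is injective, and it is a diffeomorphism of $\fk$ onto the interior $P_x^\circ$. In particular $G_x=K_x$. Let
$$s_x:P_x^\circ\longrightarrow Ax$$
be the inverse of $\Phi|_{Ax}$. By the implicit function theorem,
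\begin{equation}\label{smooth}
\text{the map $(x,r)\mapsto s_x(r)$ has an open domain and is smooth.}
\end{equation}

For each vertex of $\Delta$, choose a rational $\xi\in\fk$ whose maximum on $\Delta$ is attained only at that vertex. The Morse--Bott function $\Phi^\xi$ has just one local maximum manifold \cite{At}, so the basin of attraction of this manifold is open and dense. Let $U$ be the set of points with $K_x=1$ that lie in all these basins. We call such points {\it generic}. The set $U$ is open, dense and $G$-invariant, and $P_x=\Delta$ for $x\in U$. For an algebraic action on a projective $X$, it is Zariski open.

\subsection{Chow quotient}
For regular $x$, the map
$$K\times P_x^\circ\to Gx,\qquad (k,r)\mapsto k\cdot s_x(r)$$
is a covering of degree $|K_x|$. The $K$-orbits are isotropic and $\Phi\circ s_x$ is the identity. Hence this map pulls the volume form $\omega^n/n!$ of $Gx$ back to
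\begin{equation}\label{volume}
\pm\, dk\,dr ,
\end{equation}
with a sign independent of $x$. So $Gx$ has finite volume and defines a current of integration $[Gx]$.

\begin{defn}
The Chow quotient $\ch$ is the closure of $\{[Gx]:x\in U\}$ in the weak topology of currents. Its points are called Chow fibers.
\end{defn}

For projective $X$ this is Kapranov's Chow quotient with its classical topology. Indeed, integration maps the Chow variety of a fixed homology class continuously and injectively to the space of currents \cite{BM}, and this Chow variety is compact.

\section{Moment Map: the uniform estimate}

No integrability is assumed in this section.

\subsection{Tori}
The linear part of an affine function $\ell$ on the dual of a Lie algebra is an element of that Lie algebra. We denote it by $\xi_\ell$.

\begin{lem}\label{abelian}
Let a torus $T$ act on a symplectic manifold $Y$ with moment map $\Phi$, and let $Q\subset Y$ be compact. There are a constant $c$ and a finite set $\cW$ of affine functions on $\ft^*$ with the following property. For every $y\in Q$ and $\xi\in\ft$ there are real numbers $t_\ell$ such that
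$$\xi=\sum_{\ell\in\cW}t_\ell\,\xi_\ell,\qquad \sum_{\ell\in\cW}t_\ell^2\,|\ell(\Phi(y))|\le c\,|\xi_Y(y)|^2 .$$
\end{lem}

\begin{proof}
By compactness it is enough to treat $y$ near a given point $y_0$. Let $\ft_0$ be the Lie algebra of the stabilizer of $y_0$, and write $\ft=\mathfrak m\oplus\ft_0$. The slice theorem gives a chart $(m,z)\mapsto\exp(m)\cdot z$ centered at $y_0$. Here $m\in\mathfrak m$, and $z$ lies in a representation of $\ft_0$, which is the sum of a trivial part and of weight planes with coordinates $z_j$. In this chart the field of $\xi=\xi'+\xi''\in\mathfrak m\oplus\ft_0$ is $(\xi',\xi''z)$.

On a small ball the metric is comparable to the Euclidean one. So there are finitely many linear forms $\alpha_j$ on $\ft$ and functions $\rho_j\geq0$, each equal to $1$ or to $|z_j|^2$, such that
\begin{equation}\label{model}
c^{-1}\sum_j\rho_j(y)\,\alpha_j(\xi)^2\le|\xi_Y(y)|^2\le c\sum_j\rho_j(y)\,\alpha_j(\xi)^2
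\end{equation}
for all $\xi$. Adding forms with $\rho_j=0$, we may assume that the $\alpha_j$ span $\ft^*$. Let $\Xi\subset\ft$ be the union of the dual bases of all the bases that can be extracted from the $\alpha_j$. It is a finite set.

We claim that, after shrinking the ball, every $\eta\in\Xi$ satisfies
\begin{equation}\label{quadratic}
|\Phi^\eta(y)-\Phi^\eta(y_0)|\le c\,|\eta_Y(y)|^2 .
\end{equation}
This is clear if $\eta_Y(y_0)\ne0$. Otherwise $\eta\in\ft_0$, and the zero set of $\eta_Y$ in the chart is a linear subspace $F$. By \eqref{model}, $|d\Phi^\eta|=|\eta_Y|$ is comparable to the distance from $F$. Thus $\Phi^\eta$ is constant on $F$, and integration along the perpendicular from $y$ to $F$ gives \eqref{quadratic}.

Now fix $y$, and order the indices so that $\rho_j(y)$ is non-increasing. Run through the list, and keep $\alpha_j$ whenever it is independent of its predecessors. This gives a basis $\{\alpha_j\}_{j\in I}$, with dual basis $\{\eta_j\}_{j\in I}\subset\Xi$. Each $\alpha_k$ is a combination of the kept forms that come no later than it does. Therefore $\alpha_k(\eta_j)\ne0$ implies $\rho_k(y)\le\rho_j(y)$, and \eqref{model} gives
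$$|(\eta_j)_Y(y)|^2\le c\,\rho_j(y),\qquad j\in I.$$
Write $\xi=\sum_{j\in I}\alpha_j(\xi)\,\eta_j$. By \eqref{quadratic}, the last inequality and \eqref{model},
$$\sum_{j\in I}\alpha_j(\xi)^2\,|\Phi^{\eta_j}(y)-\Phi^{\eta_j}(y_0)|\le c\sum_{j\in I}\alpha_j(\xi)^2\rho_j(y)\le c\,|\xi_Y(y)|^2 .$$
The constants do not depend on $y$, because there are only finitely many possible sets $I$. So the functions $r\mapsto\langle r-\Phi(y_0),\eta\rangle$, $\eta\in\Xi$, have the required property.
\end{proof}

\subsection{Reduction by a compact group}
Let $L=H\times S$, where $H$ is compact and connected and $S$ is a torus. Let $L$ act on $Y$ with moment map $(\Phi_H,\Phi_S)$, and let $Q\subset Y$ be compact and invariant.

\begin{thm}\label{estimate}
There are a constant $c$ and a finite set $\cW$ of nonconstant affine functions on $\fs^*$, whose zero sets we call walls, with the following properties.
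\begin{enumerate}
\item Let $y\in Q\cap\Phi_H^{-1}(0)$, and suppose that $\Phi_S(y)$ is on no wall. If the field of $(\zeta,\eta)\in\mathfrak h\oplus\fs$ vanishes at $y$, then $\eta=0$.
\item Let $y(t)$ be a horizontal path in $Q\cap\Phi_H^{-1}(0)$, and put $r(t)=\Phi_S(y(t))$. Whenever $r(t)$ is on no wall,
$$|\dot y|^2\le c\sum_{\ell\in\cW}\frac{\langle\dot r,\xi_\ell\rangle^2}{|\ell(r)|}.$$
\item If moreover $r(t)=(1-t)r_0+tr_1$, $0\le t\le1$, and this segment is not contained in a wall, then the length of the path is at most $c\,|r_1-r_0|^{1/2}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T_H$ be a maximal torus of $H$. Apply Lemma \ref{abelian} to $T_H\times S$, restrict the resulting functions to $\{0\}\times\fs^*$, and discard those that become constant. This defines $\cW$.

Let $y\in Q$ have moment value $(0,r)$, and let $\theta=(\zeta,\eta)$. Choose $h\in H$ with $\operatorname{Ad}_h\zeta\in\ft_H$. The point $hy$ lies in $Q$ and again has moment value $(0,r)$. The field of $(\operatorname{Ad}_h\zeta,\eta)$ at $hy$ has length $|\theta_Y(y)|$. Apply the lemma there and take $\fs$-components. We obtain numbers $t_\ell$ with
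\begin{equation}\label{split}
\eta=\sum_{\ell\in\cW}t_\ell\,\xi_\ell,\qquad\sum_{\ell\in\cW}t_\ell^2\,|\ell(r)|\le c\,|\theta_Y(y)|^2 .
\end{equation}
This gives (1).

For (2), write $\dot y=\nabla\Phi^\theta$, so that $|\dot y|=|\theta_Y|$. Since $\Phi_H$ is constant along the path, \eqref{split} and the Cauchy--Schwarz inequality give
$$|\dot y|^2=d\Phi^\theta(\dot y)=\langle\dot r,\eta\rangle=\sum_\ell t_\ell\langle\dot r,\xi_\ell\rangle\le c^{1/2}\,|\dot y|\,\Big(\sum_\ell\frac{\langle\dot r,\xi_\ell\rangle^2}{|\ell(r)|}\Big)^{1/2}.$$

For (3), note that (2) gives $|\dot y|\le c\sum_\ell|\frac{d}{dt}\ell(r)|\cdot|\ell(r)|^{-1/2}$ for all but finitely many $t$. Each $\ell(r(t))$ is affine in $t$, and $\int_a^b|u|^{-1/2}du\le3\,(b-a)^{1/2}$ for all $a\le b$.
\end{proof}

\section{Chow Quotient: analytic approach}\label{analytic}

We return to the torus action of \S\ref{torus}.

\subsection{Limits of sections}
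Apply Theorem \ref{estimate} with $H=1$, $S=K$ and $Q=Y=X$. Paths in an $A$-orbit are horizontal. So there is one constant $c$ such that
\begin{equation}\label{holder}
d(s_x(r),s_x(r'))\le c\,|r-r'|^{1/2}
\end{equation}
for all regular $x$ and all $r,r'\in P_x^\circ$. Segments contained in a wall are handled by continuity. Hence $s_x$ extends continuously to $P_x$, with image $\overline{Ax}$.

\begin{defn}
Let $\fA$ be the closure of $\{s_x:x\in U\}$ in the space $C(\Delta,X)$ of continuous maps, with the uniform topology. For $s\in\fA$, let $\bar s:\Delta\to X/K$ be the induced map. Let $\fC=\{\bar s:s\in\fA\}$.
\end{defn}

By \eqref{holder} and the Arzel\`a--Ascoli theorem, $\fA$ and $\fC$ are compact. Their elements are sections and satisfy \eqref{holder}.

\begin{prop}\label{cells}
Let $s\in\fA$. If $x\in s(\Delta)$ is regular, then $s=s_x$ on $P_x$. The polytopes $P_x$ obtained in this way are the maximal cells of a finite polyhedral subdivision of $\Delta$.
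\end{prop}

\begin{proof}
Let $x=s(r)$ and $s=\lim s_{x_j}$, with $x_j\in U$. As $x$ is regular, $r$ is interior to $\Delta$. So we may replace $x_j$ by the point $s_{x_j}(r)$ of the same $A$-orbit. Then $x_j\to x$, and \eqref{smooth} gives $s=s_x$ on $P_x^\circ$, hence on $P_x$.

There are finitely many such polytopes by Theorem \ref{atiyah}. They contain all regular values in $\Delta$, so they cover $\Delta$. If the interiors of two of them meet, then the two $A$-orbits meet, and so coincide. Finally, if $r$ lies in two of them, then $s(r)$ lies in both orbit closures. By Theorem \ref{atiyah}, $P_{s(r)}$ is then a face of both, with $r$ in its relative interior. So the polytopes meet along faces.
\end{proof}

We call these polytopes the {\it cells} of $s$. For each cell $D$, choose a point $x_D\in s(D^\circ)$. Then $s(\Delta)=\bigcup_D\overline{Ax_D}$.

\subsection{Sections and cycles}

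\begin{thm}\label{chow}
The formula
$$Z(s)=\sum_D|K_{x_D}|\,[Gx_D]$$
induces a homeomorphism $\fC\to\ch$. In particular, a Chow fiber is determined by its support. The evaluation maps
$$\fA\times\Delta\to X,\qquad\fC\times\Delta\to X/K$$
are surjective.
\end{thm}

\begin{proof}
The current $Z(s)$ is the direct image of $K\times\bigcup_DD^\circ$ under the map $(k,r)\mapsto k\cdot s(r)$. We first show that it depends continuously on $s$.

Let $s_j\to s$ in $\fA$, and let $F\subset\bigcup_DD^\circ$ be compact. For each cell $D$ of $s$, the points $s_j(\Phi(x_D))$ converge to $x_D$, so they are regular for large $j$. By Proposition \ref{cells} and \eqref{smooth}, $s_j\to s$ smoothly near $F$. Hence the integrals of a test form $\beta$ over $K\times F$ converge. By \eqref{volume}, the rest of each integral is at most $c\,\|\beta\|_\infty\vol(\Delta\setminus F)$, for $s$ and for every $s_j$. We can make this as small as we like, so $Z(s_j)\to Z(s)$.

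Thus $Z(\fA)$ is compact, and the currents $[Gx]$, $x\in U$, are dense in it. So $Z(\fA)=\ch$.

The support of $Z(s)$ is $K\cdot s(\Delta)$, and this set determines $\bar s$. Conversely, $\bar s$ determines the orbits $Gx_D$, and hence $Z(s)$. So the two maps $\fA\to\fC$ and $\fA\to\ch$ have the same fibers. Both are continuous surjections of compact Hausdorff spaces, which proves the first assertion.

The image of $\fA\times\Delta$ in $X$ is compact and contains $U$. So it is $X$.
\end{proof}

This proves the Main Theorem for tori, and shows that Assumption 3.4 of \cite{Hu} always holds.

\begin{rem}
Let $s$ be any continuous section of $\Phi$, and let $r_0$ be a vertex of $\Delta$. Then $s(r_0)$ is a fixed point, so $d\Phi$ vanishes there. Hence $|r-r_0|\le c\,d(s(r),s(r_0))^2$, and the same holds in $X/K$. So the exponent $1/2$ cannot be improved.
\end{rem}

\section{Chow Quotient: symplectic structures}

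In this section and the next, $X$ is projective and the action is algebraic. The invariant K\"ahler form is arbitrary.

\subsection{The variety of related points}
Let $\Gamma_m\subset X^m$ be the closure of
$$\{(x,g_2x,\dots,g_mx):x\in U,\ g_i\in G\}.$$
It is an irreducible projective variety, invariant under $G^m$. We give it the product K\"ahler form. The moment map of $K^m$ is $(\Phi,\dots,\Phi)$.

\begin{lem}\label{related}
A point $(x_1,\dots,x_m)$ lies in $\Gamma_m$ if and only if the support of one Chow fiber contains all the $x_i$.
\end{lem}

\begin{proof}
The points with the second property form the image of the compact space $\fA\times(K\times\Delta)^m$ under the map $(s,(k_i,r_i)_i)\mapsto(k_i\,s(r_i))_i$. Consider the dense subset where $s=s_x$ with $x\in U$, and all $r_i$ are interior. Its image is the set used to define $\Gamma_m$.
\end{proof}

For $m=2$ and regular points, this is a form of the perturbing, translating and specializing criterion \cite[Theorem 3.13]{Hu}.

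\subsection{The Chow quotient as a reduction}

\begin{defn}
A list $\gamma=(r_1,\dots,r_m)\in\Delta^m$ is {\it complete} if every cell of every $s\in\fA$ contains some $r_i$ in its interior.
\end{defn}

Only finitely many polytopes occur as cells. So complete lists exist, and they can be chosen to consist of regular values. The momentum charges of \cite[\S4.3]{Hu} form a complete list.

\begin{thm}\label{reduction}
If $\gamma$ is complete, then evaluation at $\gamma$ is a homeomorphism
$$\ch\ \longrightarrow\ \Big(\Gamma_m\cap\prod_i\Phi^{-1}(r_i)\Big)\Big/K^m$$
onto the symplectic reduction of $\Gamma_m$ at the level $\gamma$. If the $r_i$ are regular values, this reduction is a closed complex subspace of the K\"ahler orbifold $\prod_iX_{r_i}$. Its K\"ahler form is
$$\Omega_\gamma=\sum_i\pi_{r_i}^*\,\omega_{r_i},$$
where $\pi_r:\ch\to X_r$ is evaluation at $r$ and $\omega_r$ is the reduced form.
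\end{thm}

\begin{proof}
We identify $\ch$ with $\fC$. The map is continuous, and its image is the reduction by Lemma \ref{related}.

Suppose that $\bar s(r_i)=\bar s'(r_i)$ for all $i$. Let $D$ be a cell of $s$, and choose $r_i\in D^\circ$. Then $x=s(r_i)$ is regular, and $s'(r_i)=kx$ for some $k\in K$. By Proposition \ref{cells}, $s'=k\cdot s$ on $P_x=D$. Hence $\bar s=\bar s'$. So the map is injective, and it is a homeomorphism by compactness.

The last assertions follow from Theorem \ref{kirwan}, applied to $X^m$ with its moment map shifted by $\gamma$, because $\Gamma_m$ is a $G^m$-invariant subvariety.
\end{proof}

This is the reduction asked for in \cite[\S\S4.1, 4.6]{Hu}. Forms of the shape $\Omega_\gamma$ were suggested in \cite[Remark 3.12]{Hu}. The complex structure meant here is the one induced from $\prod X_{r_i}$. We claim only a homeomorphism with the subvariety of the Chow variety.

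\subsection{The canonical form}
Spaces of cycles carry a natural form that needs no choices, the fiber integral of $\omega^{n+1}/(n+1)!$ (see \cite{Va}). It corresponds to spreading the charges uniformly over $\Delta$.

\begin{prop}
On $U/G$, the fiber integral of $\omega^{n+1}/(n+1)!$ equals
$$\vol(K)\int_\Delta\pi_r^*\,\omega_r\;dr .$$
\end{prop}

\begin{proof}
Let $u$ be a tangent vector to $U/G$ at $Gx$. At $y\in Gx$, let $u^h$ be its lift orthogonal to the orbit. Then $u^h$ and $Ju^h$ are $\omega$-orthogonal to the orbit, and they are tangent to the level set of $\Phi$. So $\omega(u^h,Ju^h)=(\pi_r^*\omega_r)(u,Ju)$, where $r=\Phi(y)$. The value of the fiber integral on $(u,Ju)$ is
$$\int_{Gx}\omega(u^h,Ju^h)\,\frac{\omega^n}{n!}.$$
The integrand is nonnegative, and \eqref{volume} gives the result.
\end{proof}

\subsection{Blowups and smoothness}
Consider an action with connected stabilizers. In a general quotient $X_r$, take the loci of orbits whose polytope is contained in a given proper subpolytope of $\Delta$. Suppose that they form an arrangement of smooth subvarieties. It is expected in \cite[\S4.7]{Hu} that the Chow quotient is then the blowup of $X_r$ along this arrangement, and hence smooth. This is not so.

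\begin{exmp}\label{node}
Let $L_0,L_\infty\subset\PP^3$ be two lines that meet in one point. Let $X$ be the blowup of $\PP^3\times\PP^1$ along $L_0\times\{0\}$ and $L_\infty\times\{\infty\}$, with $\C^*$ acting on the second factor. All nonzero weights at the fixed points are $\pm1$, so the stabilizers are connected.

For blowups of small size, $\Phi$ has four critical values. The quotients over the three intervals between them are
$$\operatorname{Bl}_{L_0}\PP^3,\qquad\PP^3,\qquad\operatorname{Bl}_{L_\infty}\PP^3 .$$
In the middle one, the loci in question are $L_0$, $L_\infty$ and $L_0\cap L_\infty$. They form an arrangement.

Apply Theorem \ref{reduction} with one charge in each interval. It shows that $\ch$ is homeomorphic to the main component of the fiber product of the two blowups over $\PP^3$. Let the lines be $x=y=0$ and $x=z=0$. In the chart $x=yu=zw$, the fiber product is the quadric cone $yu=zw$, whose link is $S^2\times S^3$. So the Chow quotient is not even a topological manifold.
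\end{exmp}

Other singular Chow quotients of $\C^*$-actions, and conditions for smoothness, are given in \cite{ORSW}.

\section{Chow Quotient: action-manifolds}\label{topological}

The sets $s(\Delta)$, $s\in\fA$, are the limits of the closures of generic $A$-orbits. Following \cite{Hu}, we call them {\it stable action-manifolds}. Their moduli space is $\fM=\fA/K$. It is compact, and $Z$ induces a continuous surjection $\fM\to\ch$.

\begin{thm}\label{action}
The fiber of $\fM\to\ch$ over a Chow fiber is a single point if the support of that Chow fiber is irreducible. Otherwise it is uncountable. Hence the map is a homeomorphism if and only if $P_x=\Delta$ for every regular $x$.
\end{thm}

\begin{proof}
If the support is $\overline{Gx}$, then the sections over it are the translates $k\cdot s_x$, by Proposition \ref{cells}.

Suppose that the support is $\bigcup_{i=1}^m\overline{Gx_i}$, with $m\geq2$ distinct regular orbits. By Lemma \ref{related}, $(x_1,\dots,x_m)\in\Gamma_m$. The morphism $U\times G^{m-1}\to\Gamma_m$ is injective and dominant, hence birational. Take an algebraic curve through $(x_1,\dots,x_m)$ that meets the open set over which this morphism is an isomorphism. In a local parameter $t$ on its normalization, we obtain $x(t)\in U$ and $g_i(t)\in G$ for small $t\neq0$, such that
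$$x(t)\to x_1,\qquad g_i(t)\,x(t)\to x_i\qquad(t\to0).$$
Each $g_i$ is meromorphic. So $g_i(t)=\nu_i(t)h_i(t)$, where $\nu_i$ is a one-parameter subgroup and $h_i$ is a holomorphic map to $G$ defined near $0$. The subgroup $\nu_2$ is nontrivial, since $x_2\notin Gx_1$.

Put $t=\rho e^{i\vartheta}$ and let $\rho\to0$. The $K$-component of $g_i(t)$ converges to
$$k_i(\vartheta)=\nu_i(e^{i\vartheta})\,k_i(0),$$
where $k_i(0)$ is the $K$-component of $h_i(0)$. Let $s_\vartheta\in\fA$ be a limit point of the sections $s_{x(t)}$. It passes through $x_1$ and through the points $k_i(\vartheta)^{-1}x_i$. By Proposition \ref{cells}, it lies over the given Chow fiber.

Suppose that $s_{\vartheta'}=k\cdot s_\vartheta$. Then $k\in K_{x_1}$, and so $\nu_2(e^{i(\vartheta-\vartheta')})$ lies in the finite group $K_{x_1}K_{x_2}$. For a given $\vartheta$, this leaves finitely many $\vartheta'$ modulo $2\pi$. So the fiber is uncountable.

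The last assertion follows because every point of $X$ lies on some $s\in\fA$.
\end{proof}

\begin{rem}
The arcs \eqref{broken} also satisfy the formal definition of a stable action-manifold in \cite[Definition 5.5]{Hu}. So Proposition 5.9 and Theorem 5.11 of that paper fail in this example. The cause is Lemma 5.7 there: the two halves of a broken arc can be rotated independently. Theorem \ref{chow} is the corrected statement. One has to compare action-manifolds in $X/K$, rather than up to a single element of $K$.
\end{rem}

\section{General Compact Groups}

Now let $K$ be any compact connected group, with a maximal torus $T$ and a closed Weyl chamber $\ft^*_+\subset\fk^*$. Let $X$ be a compact connected Hamiltonian $K$-manifold, and let $\phi(x)$ be the point of $K\cdot\Phi(x)$ in $\ft^*_+$. We regard $\phi$ as a map on $X$ or on $X/K$. Its image $\Delta$ is a convex polytope \cite{Ki2}, and the map $\phi:X\to\Delta$ is open \cite{Kn}.

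\subsection{A reduction}\label{face}
We may assume that $\Delta$ has nonempty interior in $\ft^*$. Indeed, let $V$ be a faithful representation of $K$. Put $W=\operatorname{End}(V)\oplus\C$, with $K$ acting on the first summand by left multiplication. Let $S^1$ act on $W$ by scalars, and consider
$$X'=X\times\PP(W\oplus\C),\qquad K'=K\times S^1 .$$
The vector $(\mathrm{id},1)\in W$ has trivial stabilizer, so the polytope $\Delta'$ of $X'$ has nonempty interior. The moment map of $S^1$ takes one of its extreme values exactly on $X\times\{[0:1]\}$. Hence $\Delta$ is a face of $\Delta'$, and its preimage in $X'/K'$ is an isometric copy of $X/K$. Statements about sections and fibers over $\Delta'$ restrict to this face.

We make this assumption in the constructions and proofs below.

\subsection{Lifting segments}
Choose a basis $\varpi_1,\dots,\varpi_n$ of $\ft^*$ that consists of dominant weights, namely positive multiples of the fundamental weights together with characters of $K$. After adding a central constant to $\Phi$, every $\lambda\in\Delta$ has the form $\sum\lambda_i\varpi_i$ with $\lambda_i\geq0$. On the interior $\Delta^\circ$, all $\lambda_i$ are positive.

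There are a Borel subgroup $B\supset T$ of $G=K^\C$, irreducible unitary representations $V_i$ of $K$, and $B$-eigenvectors $v_i\in V_i$ at which the quadratic moment map takes the values $-\varpi_i$. The common stabilizer of the lines $\C v_i$ is $B$. Put
$$E=\bigoplus V_i,\qquad v=(v_1,\dots,v_n),\qquad v(\lambda)=(\sqrt{\lambda_1}\,v_1,\dots,\sqrt{\lambda_n}\,v_n).$$
Let $S=(S^1)^n$ act on $E$ by scaling the summands. Identify $\fs^*$ linearly with $\ft^*$ in such a way that $\Phi_S(v(\lambda))=\lambda$.

Let $L=K\times S$ act on $Y=X\times E$, with moment map $\Phi_L$. Let $O=L^\C\cdot v\subset E$. Since $G=KB$, we have $O=(K\times S^\C)\cdot v$. Therefore, when all $\lambda_i$ are positive,
\begin{equation}\label{level}
Y_\lambda:=(X\times O)\cap\Phi_L^{-1}(0,\lambda)=L\cdot\big(\Phi^{-1}(\lambda)\times\{v(\lambda)\}\big).
\end{equation}
The projection of $Y_\lambda$ to $X$ is $\phi^{-1}(\lambda)$.

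Apply Theorem \ref{estimate} with $H=K$, taking for $Q$ the product of $X$ and a ball large enough for $Q$ to contain all the $Y_\lambda$. The walls cut $\Delta^\circ$ into finitely many open convex {\it chambers}.

\begin{lem}\label{lift}
Let $\lambda$ and $\mu$ lie in the same chamber. Then every $y\in Y_\lambda$ is regular, and it is joined to $Y_\mu$ by a horizontal path of length at most $c\,|\lambda-\mu|^{1/2}$.
\end{lem}

\begin{proof}
Let the field of $(\zeta,\eta)\in\fk\oplus\fs$ vanish at $(x,v(\lambda))\in Y_\lambda$. By Theorem \ref{estimate}(1), $\eta=0$. So $\zeta$ kills every $v_i$. It follows that $\zeta\in\ft$ and that $\varpi_i(\zeta)=0$ for all $i$. Hence $\zeta=0$.

By \eqref{gram}, at each regular point of $X\times O$ there is a unique vector $\nabla\Phi_L^\theta$ that $d\Phi_L$ sends to $(0,\mu-\lambda)$. These vectors form a smooth field. It is tangent to $X\times O$, because $O$ is an orbit of $L^\C$. Up to time $1$, the trajectory of $y$ stays in $\bigcup_{\nu\in[\lambda,\mu]}Y_\nu$, which is a compact set of regular points. So the trajectory exists until it reaches $Y_\mu$. Theorem \ref{estimate}(3) bounds its length.
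\end{proof}

\begin{thm}\label{open}
For every compact connected Hamiltonian $K$-manifold $X$ there is a constant $c$ such that
$$\dist\big(x,\phi^{-1}(\mu)\big)\le c\,|\phi(x)-\mu|^{1/2}$$
for all $x\in X$ and $\mu\in\Delta$.
\end{thm}

\begin{proof}
By Lemma \ref{lift}, the map $\lambda\mapsto\phi^{-1}(\lambda)$ is H\"older continuous with exponent $1/2$ on each chamber, for the Hausdorff distance. It is continuous on $\Delta$, since $X$ is compact and $\phi$ is open. So the same bound holds on the closures of the chambers. These cut any segment in $\Delta$ into a bounded number of pieces.
\end{proof}

\subsection{Sections from Borel orbits}
From now on $X$ is K\"ahler. Each $y\in Y$ has a Kempf--Ness function $\psi_y$ on the symmetric space $L\backslash L^\C$. It depends smoothly on $y$ and satisfies
$$\frac{d}{dt}\,\psi_y(Le^{t\theta}g)=\Phi_L^\theta(e^{t\theta}g\,y).$$
It is the sum of the Kempf--Ness function of the $X$-component (see \cite{GRS}) and a multiple of the squared norm of the $E$-component.

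For $x\in X$ and $\lambda\in\ft^*$, let $\psi_{x,\lambda}$ be the function attached in this way to $y=(x,v)$ and to the shifted moment map $\Phi_L-(0,\lambda)$. It is affine in $\lambda$. Along the geodesic $Le^{t\theta}g$ its second derivative is $|\theta_Y|^2$, so it is convex. A point $Lg$ is critical if and only if $gy\in Y_\lambda$, and it is nondegenerate if and only if $gy$ is regular.

\begin{defn}
Let $D_x$ be the set of $\lambda$ for which $\psi_{x,\lambda}$ has a nondegenerate critical point $Lg$. By convexity, this is then its only critical point. Let $\sigma_x(\lambda)\in X/K$ be the class of the $X$-component of $g\cdot(x,v)$.
\end{defn}

By \eqref{level}, $\sigma_x(\lambda)$ is the class of any point of $Bx\cap\Phi^{-1}(\lambda)$. So $\sigma_x$ is a section of $\phi$ over $D_x$, and it depends only on the orbit $Bx$.

\begin{lem}\label{borel}
\begin{enumerate}
\item The map $(x,\lambda)\mapsto\sigma_x(\lambda)$ has an open domain and is continuous.
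\item $D_x$ is convex, and it contains every chamber that it meets.
\item There is a constant $c$, independent of $x$, such that $d(\sigma_x(\lambda),\sigma_x(\mu))\le c\,|\lambda-\mu|^{1/2}$ on $D_x$.
\item The set $U^*=\{x\in X:D_x=\Delta^\circ\}$ is dense in $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is the implicit function theorem. In particular $D_x\subset\Delta^\circ$.

(2) A convex function on $L\backslash L^\C$ with a nondegenerate critical point tends to $+\infty$ at infinity. So if $\lambda,\mu\in D_x$ and $\nu\in[\lambda,\mu]$, then $\psi_{x,\nu}$ also tends to $+\infty$, and it has a critical point. We check that this point is nondegenerate. The $L$-orbits in $Y_\lambda$ are isotropic, because $(0,\lambda)$ is central. So the fields $\theta_Y$ are orthogonal to the fields $J\theta'_Y$ there, and a regular point of $Y_\lambda$ has a discrete stabilizer in $L^\C$. Hence all points of $L^\C\cdot(x,v)$ are regular, and $\nu\in D_x$.

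The path of Lemma \ref{lift} is horizontal, so it stays in one orbit of $L^\C$. This proves the second assertion of (2).

(3) The same path gives the bound when $\lambda$ and $\mu$ lie in one chamber. A segment in $D_x$ that is not contained in a wall is cut by the walls into at most $|\cW|+1$ pieces. The general bound follows from this and from continuity.

(4) Let $\lambda$ lie in a chamber. The reduction of $X\times O$ by $S$ at $\lambda$ is the compact K\"ahler manifold $X\times G/B$. The zero level of its $K$-moment map is $K\cdot(\Phi^{-1}(\lambda)\times\{B\})$, which is nonempty and regular by Lemma \ref{lift}. By Theorem \ref{kirwan}, the union of the $G$-orbits through this level is open and dense. So its fiber over the base point of $G/B$ is open and dense in $X$. This fiber is
$$B\cdot\Phi^{-1}(\lambda)=\{x:\lambda\in D_x\}.$$
By Baire's theorem, there is a dense set of $x$ for which $D_x$ contains a fixed countable dense subset of the union of the chambers. Since $D_x$ is convex, such $x$ lie in $U^*$.
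\end{proof}

Let $x\in U^*$. By (3), $\sigma_x$ extends continuously to $\Delta$. Let $\fC$ be the closure of $\{\sigma_x:x\in U^*\}$ in $C(\Delta,X/K)$. For a torus we have $B=G$ and $\sigma_x=\bar s_x$. Since $U$ is dense in $U^*$, this is then the space $\fC$ of \S\ref{analytic}.

\begin{thm}\label{general}
The set $\fC$ is compact. Its elements are sections of $\phi$ that satisfy $d(\sigma(\lambda),\sigma(\mu))\le c\,|\lambda-\mu|^{1/2}$, with one constant $c$. The evaluation map $\fC\times\Delta\to X/K$ is surjective. If a point $\lambda_C$ is chosen in each chamber $C$, then evaluation at these points embeds $\fC$ in the finite product $\prod_CX_{\lambda_C}$ of symplectic quotients.
\end{thm}

\begin{proof}
The first two assertions follow from Lemma \ref{borel}(3) and the Arzel\`a--Ascoli theorem.

Suppose that $\lambda=\Phi(x)$ lies in a chamber. Then $\lambda\in D_x$ and $\sigma_x(\lambda)=Kx$. Choose $x_j\in U^*$ converging to $x$. By Lemma \ref{borel}(1), $\sigma_{x_j}(\lambda)\to Kx$. So the image of $\fC\times\Delta$, which is compact, contains the preimages of all the chambers. Their union is dense, because $\phi$ is open. This proves surjectivity.

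Let $\sigma=\lim\sigma_{x_j}$, and let $C$ be a chamber. Moving $x_j$ in its $B$-orbit, we may assume that $\Phi(x_j)=\lambda_C$. Passing to a subsequence, we may assume that $x_j\to x$. By Lemma \ref{borel}(1) and (2), $\sigma=\sigma_x$ on $C$. The orbit $Tx$ is determined by the point $\sigma(\lambda_C)$ of $X_{\lambda_C}=\Phi^{-1}(\lambda_C)/T$. So the values $\sigma(\lambda_C)$ determine $\sigma$ on all the chambers, and hence on $\Delta$. Evaluation is thus injective, and it is an embedding by compactness.
\end{proof}

Together with \S\ref{face} and Theorem \ref{chow}, this completes the proof of the Main Theorem.

\subsection{Sums of Hermitian matrices}
Consider pairs $(M,N)$ of Hermitian $p\times p$ matrices of operator norm at most $1$. Let $\mathcal H$ be the set of the triples of ordered spectra of $M$, $N$ and $M+N$.

\begin{cor}\label{horn}
There is a constant $c_p$ with the following property. Every such pair belongs to a family $(M_h,N_h)_{h\in\mathcal H}$ in which $(M_h,N_h)$ realizes the triple $h$, and
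$$\min_{u\in U(p)}\big(\|M_h-uM_{h'}u^*\|+\|N_h-uN_{h'}u^*\|\big)\le c_p\,|h-h'|^{1/2}$$
for all $h,h'\in\mathcal H$.
\end{cor}

\begin{proof}
Let $X$ be the projective space of triples $[a:b:z]$, where $a$ and $b$ are complex $p\times p$ matrices and $z\in\C$. Normalize the triples by $\operatorname{tr}(aa^*+bb^*)+|z|^2=7p$. Let $U(p)^3$ act by $[u_0au_1^{-1}:u_0bu_2^{-1}:z]$. The moment map is a constant multiple of
$$(aa^*+bb^*,\,-a^*a,\,-b^*b).$$
Put $M=aa^*-2I$ and $N=bb^*-2I$. Every pair under consideration arises in this way. The map $\phi$ records the spectra of $M$, $N$ and $M+N$, so $\mathcal H$ embeds affinely in $\Delta$. The map $[a:b:z]\mapsto(M,N)$ is smooth, hence Lipschitz, and it carries orbits to conjugacy classes of pairs. Now restrict to $\mathcal H$ a section through the given point, as provided by the Main Theorem.
\end{proof}

\end{document}
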